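# Tree-reweighted max-product via edge averaging: A short proof of MAP and dual optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wainwright, Jaakkola and Willsky proved that a fixed point of tree-reweighted max-product that meets their optimum specification criterion yields both a maximum a posteriori (MAP) configuration and an optimal solution to the dual of a linear programming (LP) relaxation. We obtain both conclusions from one short calculation, in which the two fixed point equations on each edge are averaged. The proof uses no factorization or dynamic programming on trees, no consistency lemma for pseudo-max-marginals, and no strong duality. Its only combinatorial input is that a node of a rooted tree has at most one parent, and we show that the resulting condition on the edge weights is also necessary. We also give a self-contained proof of the companion theorem, which identifies the best tree-based upper bound with the LP relaxation.

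**Keywords:** Lagrangian duality; linear programming relaxation; MAP estimation; Markov random fields; max-product algorithm; tree-reweighted message-passing.

## I. Introduction

Many problems in coding, computer vision and statistical physics ask for the most probable configuration of a Markov random field. On a tree, the max-product algorithm finds one. On a graph with cycles the problem is NP-hard, and max-product can settle on a wrong answer. Wainwright, Jaakkola and Willsky [1] introduced a reweighted algorithm whose answers come with a guarantee. Their main theorem says that a configuration maximizing all the local beliefs at a fixed point is a MAP configuration, and that the messages then determine an optimal dual solution of an LP relaxation.

### A. Overview

The idea of our proof is as follows. Take the log messages as Lagrange multipliers for the relaxation, so that the objective splits into node terms and edge terms. The fixed point equations imply that, on moving away from the candidate configuration, an edge term gains at most what either of its two endpoints loses. The gain can therefore be charged to the endpoints in any proportions. We charge it to the child in a random rooted spanning tree, so that no node pays more than once.

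This transfer is a change of Lagrange multipliers, after which the candidate maximizes every term separately. MAP optimality and dual optimality then follow together. The calculation consists of equations (15) and (16) below.

We prove both theorems of [1] under their original hypotheses and with their original numbering. Our claim of simplification concerns chiefly Theorem 2, on fixed points. For Theorem 1, on the best upper bound, we assemble standard ingredients into a short complete proof.

### B. Notes and related developments

The proof of Theorem 2 in [1] rests on the tree agreement proposition and seven lemmas (Lemmas 3, 4, 7–10 and 12 there). It treats the two conclusions by separate arguments.

The shortest earlier argument known to us is that of Weiss, Yanover and Meltzer [2], which covers all "provably convex" forms of max-product; see also Ruozzi and Tatikonda [3]. It has four steps:

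1. The beliefs reparameterize the distribution.
2. The beliefs are max-consistent.
3. The reparameterization can be regrouped as a product of nonnegative powers of beliefs and of quotients of beliefs.
4. The candidate maximizes each quotient, by a lemma from [4].

This proves MAP optimality, but does not exhibit the dual solution. Our argument goes directly from the message equation to a dual solution, which also certifies MAP optimality. Weak duality replaces steps 1 and 3, and a single observation about row maxima replaces steps 2 and 4.

Several ingredients are borrowed. That observation is the quotient lemma of [2], [4], applied to the "normal form" of the fixed point equations [5], [6]. Rooting the trees, and correcting the log messages by multiples of the log beliefs, are ideas from [1]. Directed edge probabilities also appear in [7]. The termwise certificate in Lemma 1 goes back to Schlesinger; see Werner's review [8]. What we add is the edgewise averaging (16), which verifies the multipliers without passing through the individual trees.

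Theorem 1 has been revisited in [5], [8]–[10]. The passage between tree-based and edge-based duals that we use is familiar from that work, and the sampling argument on a tree is standard [11].

### C. Outline

Section II sets up the relaxation and its dual. Section III introduces distributions over spanning trees. Section IV proves Theorem 1. Section V, which is independent of Section IV, proves Theorem 2 and examines its hypotheses. Section VI closes with a discussion.

## II. Preliminaries

### A. Markov random fields and MAP estimation

Let $G=(V,E)$ be a finite connected simple graph, and let $\Gamma(s)$ be the set of neighbors of $s$. Each node carries a variable $x_s$ in a finite set $\mathcal X_s$. A parameter vector $\theta$ consists of real functions $\theta_s(x_s)$ and $\theta_{st}(x_s,x_t)$, where $st$ and $ts$ name the same edge. Let $\phi(\mathbf x)$ be the vector of indicators of the node and edge states of $\mathbf x$, so that

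$$
\langle\theta,\phi(\mathbf x)\rangle=\sum_{s\in V}\theta_s(x_s)+\sum_{(s,t)\in E}\theta_{st}(x_s,x_t). \tag{1}
$$

Write $\Phi_\infty(\theta)=\max_{\mathbf x}\langle\theta,\phi(\mathbf x)\rangle$. We fix a target parameter $\bar\theta$. A *MAP configuration* is one that attains $\Phi_\infty(\bar\theta)$.

### B. Local marginals

Let $\mathcal S$ be the set of vectors $\tau=\{\tau_s,\tau_{st}\}$ in which every $\tau_s$ and every $\tau_{st}$ is a probability distribution. The polytope $\mathrm{LOCAL}(G)$ consists of those $\tau\in\mathcal S$ for which

$$
C_{ts}(x_s):=\tau_s(x_s)-\sum_{x_t}\tau_{st}(x_s,x_t)
$$

vanishes for every $x_s$ and both directions of every edge. It contains every $\phi(\mathbf x)$. The *tree relaxation* is the linear program

$$
P:=\max_{\tau\in \mathrm{LOCAL}(G)}\langle\bar\theta,\tau\rangle. \tag{2}
$$

### C. The dual of the relaxation

Fix edge weights $\rho_{st}>0$. As in [1], attach the multiplier $\rho_{st}\lambda_{ts}(x_s)$ to the constraint $C_{ts}(x_s)=0$. Collecting the coefficients of $\tau$ gives the Lagrangian

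$$
\mathcal L(\tau,\lambda)=\sum_{s}\langle\tau_s,A^\lambda_s\rangle+\sum_{(s,t)}\rho_{st}\langle\tau_{st},B^\lambda_{st}\rangle, \tag{3}
$$

where

$$
\begin{aligned}
A^\lambda_s(x_s)&=\bar\theta_s(x_s)+\sum_{t\in\Gamma(s)}\rho_{st}\lambda_{ts}(x_s),\\
B^\lambda_{st}(x_s,x_t)&=\bar\theta_{st}(x_s,x_t)/\rho_{st}-\lambda_{ts}(x_s)-\lambda_{st}(x_t).
\end{aligned}\tag{4}
$$

The dual of (2) is the problem of minimizing

$$
\mathcal Q(\lambda):=\max_{\tau\in\mathcal S}\mathcal L(\tau,\lambda)=\sum_s\max A_s^\lambda+\sum_{(s,t)}\rho_{st}\max B^\lambda_{st}. \tag{5}
$$

**Lemma 1 (Weak duality).** *For all $\mathbf x$ and $\lambda$, we have $\langle\bar\theta,\phi(\mathbf x)\rangle\le P\le\mathcal Q(\lambda)$. If $\mathbf x$ maximizes every $A_s^\lambda$ and every $B_{st}^\lambda$, then both inequalities are equalities, so $\mathbf x$ is a MAP configuration and $\lambda$ minimizes $\mathcal Q$.*

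*Proof.* The inequalities hold because $\phi(\mathbf x)\in\mathrm{LOCAL}(G)$, and $\mathcal L(\tau,\lambda)=\langle\bar\theta,\tau\rangle$ on $\mathrm{LOCAL}(G)$. If $\mathbf x$ maximizes every term, then $\mathcal Q(\lambda)=\mathcal L(\phi(\mathbf x),\lambda)=\langle\bar\theta,\phi(\mathbf x)\rangle$. ∎

## III. Convex combinations of trees

### A. Edge appearance probabilities

Let $\rho$ be a probability distribution on the spanning trees $T$ of $G$. The weights $\rho_{st}$ will be the probabilities $\Pr\{(s,t)\in E(T)\}$, which are assumed positive. Root all the trees at one node $r$, and put

$$
\alpha_{ts}:=\Pr\{t\text{ is the parent of }s \mid (s,t)\in E(T)\}.
$$

An edge of a rooted tree has exactly one direction, and a node has at most one parent. Hence

$$
\alpha_{ts}\ge0,\qquad \alpha_{ts}+\alpha_{st}=1,\qquad \sum_{t\in\Gamma(s)}\rho_{st}\alpha_{ts}\le1. \tag{6}
$$

### B. Upper bounds

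Let $\mathcal E(T)$ be the space of parameters whose edge functions vanish outside $T$. For a collection $\boldsymbol\theta=\{\theta(T)\}$ with $\theta(T)\in\mathcal E(T)$, set

$$
U(\boldsymbol\theta):=\sum_T\rho(T)\,\Phi_\infty(\theta(T)).
$$

Call $\boldsymbol\theta$ *feasible* if $\sum_T\rho(T)\theta(T)=\bar\theta$. In that case $U(\boldsymbol\theta)\ge\Phi_\infty(\bar\theta)$, since an average of maxima is at least the maximum of the average. The best such bound solves the problem

$$
\text{minimize } U(\boldsymbol\theta)\quad\text{subject to}\quad\sum_T\rho(T)\theta(T)=\bar\theta. \tag{7}
$$

## IV. Lagrangian duality and the tree relaxation

With a multiplier vector $\tau$ for its constraint, problem (7) has the dual function

$$
D(\tau)=\langle\bar\theta,\tau\rangle+\inf_{\boldsymbol\theta}\sum_T\rho(T)\big[\Phi_\infty(\theta(T))-\langle\theta(T),\tau\rangle\big], \tag{8}
$$

where the infimum is over all collections with $\theta(T)\in\mathcal E(T)$.

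**Theorem 1** ([1])**.** *The function $D(\tau)$ equals $\langle\bar\theta,\tau\rangle$ on $\mathrm{LOCAL}(G)$ and $-\infty$ elsewhere, so the Lagrangian dual of (7) is the relaxation (2). The minimum in (7) is attained and equals $P$.*

*Proof.* Suppose that $\tau\in\mathrm{LOCAL}(G)$, and fix a tree $T$. Draw $X_r$ from $\tau_r$. Moving away from the root, draw each $X_s$ given its parent $X_t$ from $\tau_{st}(\cdot,X_t)/\tau_t(X_t)$. By induction on depth, each node $s$ has law $\tau_s$ and each tree edge has law $\tau_{st}$; in particular, no zero denominator is met. Thus, for $\theta\in\mathcal E(T)$,

$$
\langle\theta,\tau\rangle=\mathbb E\,\langle\theta,\phi(\mathbf X)\rangle\le\Phi_\infty(\theta). \tag{9}
$$

The infimum in (8) is therefore zero, attained at $\boldsymbol\theta=0$.

Suppose that $\tau\notin\mathrm{LOCAL}(G)$. Writing each equality constraint as two inequalities, we see that $\tau$ violates a defining inequality $\langle a,\cdot\rangle\le\beta$ that involves at most one edge. Thus $a\in\mathcal E(T)$ for some $T$ with $\rho(T)>0$. Every $\phi(\mathbf x)$ satisfies this inequality, so $\Phi_\infty(a)\le\beta<\langle a,\tau\rangle$. Taking $\theta(T)=Ka$, with zero on the other trees, and letting $K\to\infty$ gives $D(\tau)=-\infty$.

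Averaging (9) over the trees gives $U(\boldsymbol\theta)\ge P$ for every feasible $\boldsymbol\theta$. To attain equality, choose $\lambda$ with $\mathcal Q(\lambda)=P$. Such a $\lambda$ exists by ordinary LP duality, of which the Appendix contains a proof. Define $\theta(T)\in\mathcal E(T)$ by

$$
\theta_s(T)=A_s^\lambda-\sum_{t:\,(s,t)\in E(T)}\lambda_{ts},\qquad \theta_{st}(T)=\bar\theta_{st}/\rho_{st}\quad\text{for }(s,t)\in E(T).
$$

These parameters average to $\bar\theta$, and

$$
\langle\theta(T),\phi(\mathbf x)\rangle=\sum_sA_s^\lambda(x_s)+\sum_{(s,t)\in E(T)}B^\lambda_{st}(x_s,x_t).
$$

Bounding each term by its maximum and averaging over $T$ gives $U(\boldsymbol\theta)\le\mathcal Q(\lambda)=P$. ∎

## V. Tree-reweighted message-passing

### A. Message updates

The algorithm of [1] maintains a positive message $M_{ts}(x_s)$ for each direction of each edge. With the abbreviation

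$$
N_{ts}(x_t):=e^{\bar\theta_t(x_t)}\,\frac{\prod_{v\in\Gamma(t)\setminus s}M_{vt}(x_t)^{\rho_{vt}}}{M_{st}(x_t)^{1-\rho_{st}}},
$$

its update is

$$
M_{ts}(x_s)\leftarrow\kappa_{ts}\max_{x_t}\Big\{e^{\bar\theta_{st}(x_s,x_t)/\rho_{st}}\,N_{ts}(x_t)\Big\}, \tag{10}
$$

where $\kappa_{ts}>0$ is a normalization constant. The *pseudo-max-marginals*, or beliefs, are

$$
\nu_s\propto e^{\bar\theta_s}\prod_{v\in\Gamma(s)}M_{vs}^{\rho_{vs}},\qquad \nu_{st}\propto e^{\bar\theta_{st}/\rho_{st}}\,N_{st}\,N_{ts}. \tag{11}
$$

A configuration $\mathbf x^*$ meets the *optimum specification (OS) criterion* if $x_s^*$ maximizes $\nu_s$ at every node and $(x_s^*,x_t^*)$ maximizes $\nu_{st}$ on every edge. Ties are allowed.

Put $\omega=\log M$, and abbreviate $A_s=A_s^\omega$ and $B_{st}=B_{st}^\omega$. Then $\log N_{ts}=A_t-\omega_{st}$. Taking logarithms in (11) gives, up to additive constants,

$$
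\log\nu_s=A_s,\qquad\log\nu_{st}=A_s+B_{st}+A_t. \tag{12}
$$

Taking logarithms in (10) and subtracting $\omega_{ts}(x_s)$ shows that the fixed point equation reads

$$
\max_{x_t}\big\{B_{st}(x_s,x_t)+A_t(x_t)\big\}=-\log\kappa_{ts}\qquad\text{for all }x_s. \tag{13}
$$

### B. Optimality of fixed points

**Theorem 2** ([1])**.** *Let $M=e^\omega$ be a fixed point of (10), and let $\mathbf x^*$ be any configuration that meets the OS criterion. Then:*

*(a) $\mathbf x^*$ is a MAP configuration.*

*(b) The multipliers*

$$
\lambda^*_{ts}:=\omega_{ts}-\alpha_{ts}A_s=\omega_{ts}-\alpha_{ts}\Big(\bar\theta_s+\sum_{v\in\Gamma(s)}\rho_{vs}\,\omega_{vs}\Big) \tag{14}
$$

*form an optimal solution of the dual of the relaxation (2).*

*Proof.* View $B_{st}+A_t$ as a table with rows indexed by $x_s$. By (13), all rows have the same maximum. By (12) and the OS criterion, the maximum in row $x_s^*$ occurs at $x_t^*$. Hence $\mathbf x^*$ maximizes $B_{st}+A_t$, and by symmetry it maximizes $B_{st}+A_s$. It also maximizes $A_s$, by the OS criterion.

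Substituting (14) into (4) and using $\alpha_{ts}+\alpha_{st}=1$, we get

$$
A_s^{\lambda^*}=\Big(1-\sum_{t\in\Gamma(s)}\rho_{st}\alpha_{ts}\Big)A_s, \tag{15}
$$

$$
B_{st}^{\lambda^*}=\alpha_{ts}\,(B_{st}+A_s)+\alpha_{st}\,(B_{st}+A_t). \tag{16}
$$

All the coefficients are nonnegative by (6). So $\mathbf x^*$ maximizes every $A_s^{\lambda^*}$ and every $B_{st}^{\lambda^*}$, and Lemma 1 gives both (a) and (b). ∎

The same identities give the corollary of [1] on ordinary max-product.

**Corollary 1.** *If $G$ is a tree, then the relaxation (2) is exact, and every fixed point of ordinary max-product gives an optimal dual solution through (14).*

*Proof.* Exactness follows from (9) with $T=G$. Since every $\rho_{st}=1$, the update (10) is ordinary max-product. By (15) and (16), the terms at $\lambda^*$ are $A_r$ at the root, zero at the other nodes, and $B_{st}+A_t$ for each child $t$ of a node $s$. Choose $x_r$ to maximize $A_r$. Going down the tree, choose each $x_t$ to maximize $B_{st}+A_t$ given $x_s$. By (13), this configuration maximizes every term, and Lemma 1 applies. ∎

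### C. Additional properties

One example explains both the form of (14) and the role of (6).

**Example 1.** Let $x_s\in\{0,1\}$, and take $\bar\theta_s=-x_s$ and $\bar\theta_{st}=\rho_{st}x_sx_t$. For $\omega=0$ we have $A_s=-x_s$ and $B_{st}=x_sx_t$. Thus (13) holds with $\kappa_{ts}=1$, and $\mathbf x^*=\mathbf 0$ meets the OS criterion. By Theorem 2, the dual optimum is $0$.

Since $\mathcal Q(0)=\sum_{(s,t)}\rho_{st}>0$ whenever $G$ has an edge, no homogeneous linear function of $\omega$ is dual optimal here. The "linear combination" of log messages in the statement of [1] must therefore include an offset depending on $\bar\theta$. Both (14) and the formula in [1] have one.

The formula printed in the arXiv version of [1] has $\rho_{st}\alpha_{ts}$ where (14) has $\alpha_{ts}$. In this example it gives the dual value $\sum_{(s,t)}\rho_{st}(1-\rho_{st})$, which is positive when $G$ has a cycle. The missing factor $1/\rho_{st}$ comes from the scaling of the multipliers in (3), and does not affect the truth of the theorem. ◊

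Spanning trees entered the proof of Theorem 2 only through (6). The next result shows that (6) cannot be weakened.

**Proposition 1.** *For arbitrary positive edge weights $\rho_{st}$, the following are equivalent:*

*(i) There are numbers $\alpha_{ts}$ satisfying (6).*

*(ii) Theorem 2(a) holds for all finite alphabets and all $\bar\theta$.*

*(iii) For every $W\subseteq V$, the edges with both ends in $W$ have total weight at most $|W|$.*

*Proof.* The proof of Theorem 2 shows that (i) implies (ii).

Assume (ii). The fixed point in Example 1 exists for any positive weights, so $\mathbf 0$ is a MAP configuration there. The indicator vector of $W$ has value $\sum_{(s,t)\subseteq W}\rho_{st}-|W|$, which must therefore be at most $0$. This is (iii).

Assume (iii). Form a network with an arc of capacity $\rho_e$ from a source to each edge $e$, uncapacitated arcs from $e$ to its two endpoints, and an arc of capacity $1$ from each node to a sink. A finite cut whose source side meets $V$ in $W$ has capacity at least $|W|+\sum_{e\not\subseteq W}\rho_e\ge\sum_e\rho_e$. Since the maximum flow equals the minimum cut capacity, some flow saturates all the source arcs. Let $\rho_{st}\alpha_{ts}$ be its value on the arc from $(s,t)$ to $s$. Then (6) holds. ∎

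That (i) implies (ii) is also a case of the theorem in [2]. Condition (iii) is the one that Loh and Wibisono [12] showed, using a weighted form of Hall's theorem, to characterize concavity of the reweighted Bethe entropy.

## VI. Discussion

The guarantee for tree-reweighted max-product reduces to a statement about one edge at a time. Each of the two fixed point equations on an edge supplies a function maximized by the candidate, and a convex combination of these two functions is the edge term of an optimal dual solution. The spanning trees serve only to provide mixing proportions that overcharge no node. By Proposition 1, such proportions exist exactly when the guarantee is valid.

The argument says nothing about convergence of the updates. Without the OS criterion a fixed point need not be dual optimal [5], although it always is for binary variables [6].

## Appendix: Existence of multipliers

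For completeness, we prove the form of LP duality used in Section IV. The argument is the classical one-step extension from the Hahn–Banach theorem. It is not needed for Theorem 2.

**Lemma 2.** *Let $S$ be a polytope and let $f,C_1,\dots,C_m$ be linear functions. If $f\le v$ at every point of $S$ where all the $C_i$ vanish, then there are real numbers $\mu_i$ with $f+\sum_i\mu_iC_i\le v$ on $S$.*

*Proof.* First let $m=1$, and write $C=C_1$. Let $u,w$ be vertices of $S$ with $C(u)>0>C(w)$. At the point of the segment $[u,w]$ where $C$ vanishes we have $f\le v$, which rearranges to

$$
\frac{v-f(w)}{C(w)}\le\frac{v-f(u)}{C(u)}.
$$

There are finitely many vertices, so some real $\mu$ is at least every quotient of the left-hand kind and at most every quotient of the right-hand kind. Then $f+\mu C\le v$ at every vertex, including those where $C=0$, and hence on $S$.

For $m>1$, apply this case to $C_m$ on the polytope $S\cap\{C_1=\dots=C_{m-1}=0\}$. Then apply the induction hypothesis to $f+\mu_mC_m$. ∎

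Take $S=\mathcal S$, $f=\langle\bar\theta,\cdot\rangle$, $v=P$, and the constraints $C_{ts}(x_s)$. Dividing each multiplier by its weight $\rho_{st}$ gives $\lambda$ with $\mathcal Q(\lambda)\le P$. Equality holds by Lemma 1.

## References

[1] M. J. Wainwright, T. S. Jaakkola and A. S. Willsky, "MAP estimation via agreement on trees: Message-passing and linear programming," *IEEE Trans. Inform. Theory*, 51(11):3697–3717, 2005. arXiv:cs/0508070.

[2] Y. Weiss, C. Yanover and T. Meltzer, "MAP estimation, linear programming and belief propagation with convex free energies," in *Proc. UAI*, 2007. arXiv:1206.5286.

[3] N. Ruozzi and S. Tatikonda, "Message-passing algorithms: Reparameterizations and splittings," *IEEE Trans. Inform. Theory*, 59(9), 2013. arXiv:1002.3239.

[4] M. J. Wainwright, T. S. Jaakkola and A. S. Willsky, "Tree consistency and bounds on the performance of the max-product algorithm and its generalizations," *Statistics and Computing*, 14:143–166, 2004.

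[5] V. Kolmogorov, "Convergent tree-reweighted message passing for energy minimization," *IEEE Trans. Pattern Anal. Mach. Intell.*, 28(10):1568–1583, 2006.

[6] V. Kolmogorov and M. J. Wainwright, "On the optimality of tree-reweighted max-product message-passing," in *Proc. UAI*, 2005. arXiv:1207.1395.

[7] A. Globerson and T. Jaakkola, "Convergent propagation algorithms via oriented trees," in *Proc. UAI*, 2007. arXiv:1206.5243.

[8] T. Werner, "A linear programming approach to max-sum problem: A review," *IEEE Trans. Pattern Anal. Mach. Intell.*, 29(7):1165–1179, 2007.

[9] D. Sontag and T. Jaakkola, "Tree block coordinate descent for MAP in graphical models," in *Proc. AISTATS*, pp. 544–551, 2009.

[10] N. Komodakis, N. Paragios and G. Tziritas, "MRF energy minimization and beyond via dual decomposition," *IEEE Trans. Pattern Anal. Mach. Intell.*, 33(3):531–552, 2011.

[11] M. J. Wainwright and M. I. Jordan, "Graphical models, exponential families, and variational inference," *Foundations and Trends in Machine Learning*, 1(1–2):1–305, 2008.

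[12] P.-L. Loh and A. Wibisono, "Concavity of reweighted Kikuchi approximation," in *Proc. NIPS*, 2014. arXiv:1410.7098.
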